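\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\ind}{ind}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}

\begin{document}

\title[Uncountably many totally reflexive modules]{A direct construction of uncountably many totally reflexive modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Totally reflexive module, semidualizing module, countable Cohen-Macaulay type, resolving subcategory}
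\subjclass[2020]{13C14, 13C60, 16G60}

\begin{abstract}
Let $R$ be a local ring that is complete or has uncountable residue field.
Takahashi showed that $R$ has uncountably many indecomposable totally reflexive modules as soon as one totally reflexive module is nonfree at a prime $\p$ with $\dim R/\p\ge2$.
We give a short proof by writing down an uncountable family of pairwise nonisomorphic modules, each the kernel of a single map.
The proof rests on Krull's principal ideal theorem and one exact sequence of Tor modules, and it needs neither countable prime avoidance nor induction on nonfree loci.
It applies to every semidualizing module and to every resolving subcategory.
\end{abstract}
\maketitle

\section{Introduction}

Rings in this paper are commutative and noetherian, and modules are finitely generated.
Finite sets count as countable.

A Cohen-Macaulay local ring has \emph{countable Cohen-Macaulay type} when its indecomposable maximal Cohen-Macaulay modules fall into countably many isomorphism classes.
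Schreyer \cite{Sch} predicted that the singular locus of such an analytic $\mathbb C$-algebra has dimension at most one.
Huneke and Leuschke \cite{HL2} confirmed this by proving the following result for excellent rings, and Takahashi \cite[Theorem 2.4]{T1} removed excellence.

\begin{thm}[Huneke-Leuschke, Takahashi]\label{hl}
Let $R$ be a Cohen-Macaulay local ring that is complete or has uncountable residue field.
If $R$ has countable Cohen-Macaulay type, then $R_\p$ is regular for every prime ideal $\p$ with $\dim R/\p\ge2$.
\end{thm}

The main theorem of \cite{T1} is a counterpart for arbitrary local rings.
It concerns the modules that are totally reflexive with respect to a semidualizing module; see Definition \ref{def}.

\begin{thm}[{Takahashi \cite[Theorem 3.6]{T1}}]\label{tak}
Let $R$ be a local ring that is complete or has uncountable residue field, and let $C$ be a semidualizing $R$-module.
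Assume that the indecomposable totally $C$-reflexive modules fall into countably many isomorphism classes.
Let $\p$ be a prime ideal at which some totally $C$-reflexive module is nonfree.
Then $\dim R/\p\le1$ in each of the following cases:
\begin{enumerate}
\item[(1)] $\grade\p>0$;
\item[(2)] $R$ satisfies Serre's condition $(S_1)$.
\end{enumerate}
\end{thm}

Takahashi later extended this to all resolving subcategories and dropped conditions (1) and (2) \cite[Theorem B]{T2}.
That argument is the simplest earlier one known to us.
It follows the same four steps as the original.
\begin{enumerate}
\item[(a)] A ring element is used to shrink the nonfree locus of a module.
\item[(b)] Nonfree loci are shown to be closed, and (a) is iterated, by noetherian induction, until the locus equals a prescribed set $V(\q)$.
\item[(c)] The prime $\q$ is recovered from the annihilator of an Ext module, so that only countably many primes occur.
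\item[(d)] The countable prime avoidance theorem of Burch \cite{Bu} and Sharp and V\'amos \cite{SV} turns this into a bound on dimension.
\end{enumerate}

Our proof omits (b), (c) and (d).
To tell two modules apart, there is no need to determine their nonfree loci: it is enough to find one prime at which exactly one of them is free.
A single application of (a), with well-chosen ring elements, achieves this.

\begin{thm*}
Let $R$ be a local ring that is complete or has uncountable residue field.
Let $M$ be an $R$-module that is nonfree at a prime ideal $\p$ with $\dim R/\p\ge2$, and let $\pi:F\to M$ be a surjection from a free module.
Then the modules
\[
M(x)=\Ker\bigl(M\oplus F\xrightarrow{(x,\,\pi)}M\bigr)\qquad(x\in R)
\]
fall into uncountably many isomorphism classes.
\end{thm*}

If $M$ is totally $C$-reflexive, then so is each $M(x)$, and Theorem \ref{tak} follows without conditions (1) and (2).
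Theorem \ref{hl} and \cite[Theorem B]{T2} follow in the same way.

Both ingredients of the proof have precedents.
The module $M(x)$ occurs in the proof of \cite[Lemma 3.4]{T1} when $x$ is regular.
For arbitrary $x$ it occurs, as a pushout, in \cite[Proposition 4.2]{T2}, and there is a derived version in \cite[Section 5]{T3}.
The statement of our Lemma \ref{key} is contained in \cite[Proposition 4.2]{T2}.
It is proved there with a splitting lemma based on an idea from \cite{HL1}, whereas we read it off from Tor.
The elements in Lemma \ref{family} are modeled on the elements $y-zf$ of \cite[Example 4.3]{T1}, where modules over $S[[x,y,z]]/(x^2)$ are distinguished by their nonfree loci.
Linear families $a+cb$ are used in \cite[Section 3]{CGT} to construct totally reflexive modules from exact zerodivisors.
Such families are also an old device for avoiding and counting primes; compare \cite{An,SV}.
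Our contribution is the observation that these two ingredients alone prove the general theorem.

Section 2 constructs the ring elements.
Section 3 proves the theorem and deduces the earlier results.
Section 4 contains two examples.

\section{On a substitute for countable prime avoidance}

The following lemma is the only place where completeness or the size of the residue field is used.

\begin{lem}\label{family}
Let $(R,\m,k)$ be a local ring that is complete or has uncountable residue field, and let $\p$ be a prime ideal with $\dim R/\p\ge2$.
Then there is an uncountable family $\{x_\lambda\}_{\lambda\in\Lambda}$ in $\m$ such that, whenever $\lambda\ne\mu$, some prime ideal $\q\supseteq\p$ contains $x_\lambda$ but not $x_\mu$.
\end{lem}

\begin{proof}
Replacing $\p$ by a larger prime, we may assume that $\dim R/\p=2$.
Choose $a,b\in\m$ whose images form a system of parameters of $R/\p$.
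If $k$ is uncountable, let $\Lambda\subseteq R$ be a set of representatives of $k$, and put
\[
x_\lambda=a+\lambda b.
\]
Otherwise $R$ is complete; let $\Lambda$ be the set of all subsets of $\{1,2,3,\dots\}$, and put
\[
x_\lambda=a+\sum_{i\in\lambda}b^i.
\]
In both cases $x_\lambda\in a+(b)$, and for $\lambda\ne\mu$ we have $x_\lambda-x_\mu=ub^n$ with $u$ a unit and $n\ge1$.
Indeed, in the first case $u=\lambda-\mu$ and $n=1$.
In the second, $n$ is the least integer lying in exactly one of $\lambda$ and $\mu$, and $u\in\pm1+(b)$.

Let $\q$ be a minimal prime of $\p+(x_\lambda)$.
By Krull's principal ideal theorem, applied in $R/\p$, we have $\q\ne\m$.
If $\q$ contained $x_\mu$ for some $\mu\ne\lambda$, it would contain $ub^n$, hence $b$, and hence $a$.
This is impossible, because $\p+(a,b)$ is $\m$-primary.
\end{proof}

\section{Main theorem}

In this section $R$ is a local ring.
For a class $\X$ of $R$-modules, $\ind\X$ is the set of isomorphism classes of its indecomposable members.
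We first recall the modules that appear in Theorem \ref{tak}.

\begin{defn}\label{def}
Let $C$ be an $R$-module, and write $(-)^\dagger=\Hom_R(-,C)$.
One calls $C$ \emph{semidualizing} if the homothety map $R\to C^\dagger$ is bijective and $\Ext^{>0}_R(C,C)=0$.
In that case an $R$-module $M$ is \emph{totally $C$-reflexive} if the biduality map $M\to M^{\dagger\dagger}$ is bijective and $\Ext^{>0}_R(M\oplus M^\dagger,C)=0$.
These modules form a class $\G_C(R)$.
When $C=R$ they are called \emph{totally reflexive}.
\end{defn}

We need only the following standard properties of this class (see \cite[Theorem 2.1]{ATY}).
The verification is included for completeness.

\begin{prop}\label{basic}
The class $\G_C(R)$ contains $R$ and is closed under finite direct sums, direct summands and kernels of surjections.
\end{prop}

\begin{proof}
Only the last assertion is not immediate from the definition.
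Let $0\to L\to X\to Y\to0$ be exact with $X,Y\in\G_C(R)$.
Applying $(-)^\dagger$ gives $\Ext_R^{>0}(L,C)=0$ and an exact sequence $0\to Y^\dagger\to X^\dagger\to L^\dagger\to0$.
Applying it again gives $\Ext_R^{>1}(L^\dagger,C)=0$ and an exact sequence
\[
0\to L^{\dagger\dagger}\to X^{\dagger\dagger}\to Y^{\dagger\dagger}\to\Ext_R^1(L^\dagger,C)\to0.
\]
Biduality identifies $X^{\dagger\dagger}\to Y^{\dagger\dagger}$ with the surjection $X\to Y$.
Hence $\Ext_R^1(L^\dagger,C)=0$, and $L\to L^{\dagger\dagger}$ is bijective.
\end{proof}

Now let $M$ be any $R$-module, and fix a surjection $\pi:F\to M$ with $F$ free.
For $x\in R$, define $M(x)$ by the exact sequence
\[
0\to M(x)\to M\oplus F\xrightarrow{(x,\,\pi)}M\to0,
\]
where the surjection sends $(m,f)$ to $xm+\pi(f)$.

\begin{lem}\label{key}
Let $\q$ be a prime ideal such that $M_\q$ is not free.
Then $M(x)_\q$ is free if and only if $x\notin\q$.
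\end{lem}

\begin{proof}
The construction commutes with localization, so we may assume that $\q$ is the maximal ideal.
Put $k=R/\q$.
If $x\notin\q$, then $x$ is a unit and the projection $M(x)\to F$ is an isomorphism.
If $x\in\q$, then the second map in the exact sequence
\[
\Tor_1^R(M(x),k)\to\Tor_1^R(M,k)\xrightarrow{\ x\ }\Tor_1^R(M,k)
\]
is zero.
Since $M$ is not free, $\Tor_1^R(M,k)\ne0$.
Thus $\Tor_1^R(M(x),k)\ne0$, and $M(x)$ is not free.
\end{proof}

The two lemmas combine to give the main result.

\begin{thm}\label{main}
Assume that $R$ is complete or has uncountable residue field.
Let $M$ be an $R$-module and $\p$ a prime ideal such that $M_\p$ is not free and $\dim R/\p\ge2$.
\begin{enumerate}
\item[(1)]
The modules $M(x_\lambda)$, with $\{x_\lambda\}_{\lambda\in\Lambda}$ as in Lemma \ref{family}, are pairwise nonisomorphic.
\item[(2)]
Let $\X$ be a class of $R$-modules that contains $R$ and $M$ and is closed under finite direct sums, direct summands and kernels of surjections.
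Then $\ind\X$ is uncountable.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Given $\lambda\ne\mu$, take a prime $\q\supseteq\p$ that contains $x_\lambda$ but not $x_\mu$.
The module $M_\q$ is not free, since its localization $M_\p$ is not.
By Lemma \ref{key}, $M(x_\mu)_\q$ is free and $M(x_\lambda)_\q$ is not.

(2) Every $M(x_\lambda)$ lies in $\X$, so $\X$ has uncountably many isomorphism classes.
Each member of $\X$ is noetherian, and is therefore a finite direct sum of indecomposable members of $\X$.
Countably many modules have only countably many finite direct sums, so $\ind\X$ is uncountable.
\end{proof}

The next corollary contains both cases of Theorem \ref{tak}.

\begin{cor}\label{cor}
Assume that $R$ is complete or has uncountable residue field, and let $C$ be a semidualizing module with $\ind\G_C(R)$ countable.
If $M\in\G_C(R)$ is nonfree at a prime ideal $\p$, then $\dim R/\p\le1$.
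\end{cor}

\begin{proof}
Otherwise, by Proposition \ref{basic}, Theorem \ref{main}(2) would apply to $\X=\G_C(R)$.
\end{proof}

\begin{rem}
(1) A resolving subcategory contains $R$ and is closed under direct summands, extensions and kernels of surjections.
Hence Theorem \ref{main}(2) also gives \cite[Theorem B]{T2}, which is Corollary \ref{cor} with an arbitrary resolving subcategory in place of $\G_C(R)$.

(2) To obtain Theorem \ref{hl}, let $R$ be Cohen-Macaulay of dimension $d$, and let $\X$ consist of the maximal Cohen-Macaulay modules and $0$.
By the depth lemma, $\X$ has the required closure properties and contains a $d$th syzygy $M$ of $R/\p$.
If $\ind\X$ is countable and $\dim R/\p\ge2$, then $M_\p$ is free by Theorem \ref{main}(2).
The residue field of $R_\p$ then has finite projective dimension, so $R_\p$ is regular.

(3) Projection onto $M$ gives an exact sequence $0\to\Ker\pi\to M(x)\to M\to0$.
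So if $\pi$ is minimal, all the indecomposable modules produced by the proof are generated by at most $\beta_0(M)+\beta_1(M)$ elements, where $\beta_i$ denotes the $i$th Betti number.
\end{rem}

\section{Examples}

In the first example neither condition of Theorem \ref{tak} holds, and the modules $M(x_\lambda)$ are themselves indecomposable.

\begin{ex}\label{ex1}
Let $k$ be a field, and put
\[
B=k[[s,t,v]]/(v^2,vs,vt),\qquad R=B[u]/(u^2),\qquad M=R/(u),\qquad\p=(u,v).
\]
Then $R/\p=k[[s,t]]$, and $uv$ is a nonzero socle element of $R$.
Thus every prime of $R$ has grade zero, and $(S_1)$ fails.
Since $(0:u)=(u)$, the complex $\cdots\xrightarrow{u}R\xrightarrow{u}R\xrightarrow{u}\cdots$ is exact.
It is also self-dual, so $M$ is totally reflexive.
The module $M_\p$ is nonzero and is killed by the nonzero element $u$ of $R_\p$, so it is not free.

Let $\pi:R\to M$ be the natural map.
The complete case of the construction in Lemma \ref{family}, with $a=s$ and $b=t$, gives the elements $x_\lambda=s+\sum_{i\in\lambda}t^i$.
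The module $M(x_\lambda)$ is free over $B$ with basis $e_1=(0,u)$ and $e_2=(-1,x_\lambda)$, and
\[
ue_1=0,\qquad ue_2=x_\lambda e_1.
\]
These modules are totally reflexive by Proposition \ref{basic} and pairwise nonisomorphic by Theorem \ref{main}(1).

Suppose that $M(x_\lambda)$ is a direct sum of two nonzero $R$-modules.
Each summand is then $B$-free of rank one, and $u$ acts on it by an element of $B$ of square zero.
Such an element lies in $vB$.
Hence $x_\lambda e_1=ue_2\in vM(x_\lambda)$, which gives $x_\lambda\in vB$, a contradiction.
So every $M(x_\lambda)$ is indecomposable.
\end{ex}

The second example illustrates a remark in \cite{HL2}: some hypothesis on the size of $R$ is necessary.

\begin{ex}
Let $R=\mathbb Q[s,t,u]_{(s,t,u)}/(u^2)$ and $\p=(u)$.
As in Example \ref{ex1}, the module $R/(u)$ is totally reflexive and nonfree at $\p$, and $\dim R/\p=2$.
But $R$ is countable.
There are thus only countably many matrices over $R$, and only countably many $R$-modules up to isomorphism.
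\end{ex}

\begin{thebibliography}{99}

\bibitem{An}
D. D. Anderson, Noetherian domains with many more elements than height-one primes, \emph{Proc. Amer. Math. Soc.} \textbf{123} (1995), 2971--2974.

\bibitem{ATY}
T. Araya, R. Takahashi and Y. Yoshino, Homological invariants associated to semi-dualizing bimodules, \emph{J. Math. Kyoto Univ.} \textbf{45} (2005), 287--306.

\bibitem{Bu}
L. Burch, Codimension and analytic spread, \emph{Proc. Cambridge Philos. Soc.} \textbf{72} (1972), 369--373.

\bibitem{CGT}
O. Celikbas, M. Gheibi and R. Takahashi, Brauer--Thrall for totally reflexive modules over local rings of higher dimension, \emph{Algebr. Represent. Theory} \textbf{17} (2014), 997--1008; arXiv:1208.5730.

\bibitem{HL1}
C. Huneke and G. J. Leuschke, Two theorems about maximal Cohen-Macaulay modules, \emph{Math. Ann.} \textbf{324} (2002), 391--404.

\bibitem{HL2}
C. Huneke and G. J. Leuschke, Local rings of countable Cohen-Macaulay type, \emph{Proc. Amer. Math. Soc.} \textbf{131} (2003), 3003--3007; arXiv:math/0205054.

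\bibitem{Sch}
F.-O. Schreyer, Finite and countable CM-representation type, in \emph{Singularities, representation of algebras, and vector bundles}, Lecture Notes in Math. 1273, Springer, Berlin, 1987, 9--34.

\bibitem{SV}
R. Y. Sharp and P. V\'amos, Baire's category theorem and prime avoidance in complete local rings, \emph{Arch. Math. (Basel)} \textbf{44} (1985), 243--248.

\bibitem{T1}
R. Takahashi, An uncountably infinite number of indecomposable totally reflexive modules, \emph{Nagoya Math. J.} \textbf{187} (2007), 35--48; arXiv:math/0607317.

\bibitem{T2}
R. Takahashi, Modules in resolving subcategories which are free on the punctured spectrum, \emph{Pacific J. Math.} \textbf{241} (2009), 347--367; arXiv:0901.1174.

\bibitem{T3}
R. Takahashi, Classifying preaisles of derived categories of complete intersections, arXiv:2309.06074.

\end{thebibliography}

\end{document}
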